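\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{inner}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\uPL}{\underline{\mathrm{PL}}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Span}{\mathrm{span}}

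\title{A classification of Ehrhart fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Clader, Klivans, and Ross proved that complete unimodular fans and Bergman fans of matroids are Ehrhart, meaning that they carry a polynomial which imitates lattice-point counting. We prove a converse that classifies Ehrhart fans in every dimension: a unimodular fan is Ehrhart if and only if the indicator function of its support is an integer combination of indicator functions of Bergman fans, placed by lattice isomorphisms. Products of tropical hyperplanes of the same dimension as the fan always suffice. We also characterize Ehrhart fans by one canonical vector equation per cone, and we show that every balanced fan becomes Ehrhart after adding cones of smaller dimension. As an application, the Todd genus of a compact tropical manifold without boundary equals its topological Euler characteristic.
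\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which fans have an Euler characteristic in the sense of Chan--Clader--Klivans--Ross \cite{CCKR}. Let $N$ be a lattice of rank $n$ with dual $M$, and let $\Sigma$ be a unimodular fan in $N_\R$, not necessarily pure. Write $\uPL(\Sigma)$ for the group of integral piecewise-linear functions on $\Sigma$ modulo linear ones. The fan $\Sigma$ is {\bf Ehrhart} if its star fans $\Sigma^\rho$ at rays are Ehrhart and there is a function $\chi_\Sigma\colon\uPL(\Sigma)\to\Z$ with $\chi_\Sigma(0)=1$ and
\begin{equation}\label{eq:rec}
\chi_\Sigma([f])-\chi_\Sigma([f-\delta_\rho])=\chi_{\Sigma^\rho}([f]^\rho)
\end{equation}
for all $f$ and all rays $\rho$. Here $\delta_\rho$ is $1$ at the ray generator $u_\rho$ and $0$ at the other ray generators, and $[f]^\rho$ is the class induced on the star fan.

The main theorems of \cite{CCKR} state that complete fans are Ehrhart, that Bergman fans are Ehrhart, and that both the property and the function $\chi_\Sigma$ depend only on the support $X=|\Sigma|$. One may therefore speak of Ehrhart supports and write $\chi_X$. That paper characterizes Ehrhart fans only in dimensions one and two, where it finds that balancing is already insufficient.

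Our main theorem says that, up to inclusion--exclusion, there are no examples beyond Bergman fans. A {\bf Bergman support} is the image of the support of the Bergman fan of a loopless matroid under a lattice isomorphism $\Z^{n+1}/\Z(1,\dots,1)\cong N$. The simplest ones come from the tropical hyperplanes
\[
H_k=\{x\in\R^k\mid \max(0,x_1,\dots,x_k)\text{ is attained at least twice}\},\qquad k\geq1.
\]
A {\bf hyperplane product} is a subset of $N_\R$ that some isomorphism $N\cong\Z^n$ identifies with $H_{k_1}\times\dots\times H_{k_c}\times\R^{n-\sum k_i}$. It has dimension $n-c$.

\begin{customthm}{A}[Theorem~\ref{thm:main}]\label{A}
For a unimodular fan $\Sigma$ of dimension $d$ with support $X$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is Ehrhart.
\item $\one_X=\sum_j a_j\one_{X_j}$ with $a_j\in\Z$ and each $X_j$ a Bergman support.
\item $\one_X=\sum_j a_j\one_{X_j}$ with $a_j\in\Z$ and each $X_j$ a hyperplane product of dimension exactly $d$.
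\end{enumerate}
For any such expression, $\chi_X([f|_X])=\sum_j a_j\chi_{X_j}([f|_{X_j}])$ for every integral piecewise-linear function $f$ on $N_\R$.
\end{customthm}

Thus every Ehrhart polynomial is a signed sum of the matroid Euler characteristics of Larson--Li--Payne--Proudfoot \cite{LLPP}. The proof also recovers independence of the fan structure, without the weak factorization theorem. For a small example, let $\langle a,b,c\rangle$ be the indicator function of the union of three closed rays in $\R^2$. The left side below is not a Bergman support, while every term on the right is a hyperplane product:
\begin{multline*}
\langle(2,-1),(-1,2),(-1,-1)\rangle=\langle(2,-1),(-1,0),(-1,1)\rangle+\langle(-1,2),(0,-1),(1,-1)\rangle\\
-\langle(1,1),(-1,0),(0,-1)\rangle+\one_{\R(1,1)}-\one_{\R(1,-1)}.
\end{multline*}

Theorem~\ref{A} describes Ehrhart fans by generators. To test a given fan, one wants equations as well. Regard $\chi_\Sigma$ as a polynomial in the values $f(u_\rho)$, and define the {\bf Todd number} of an Ehrhart fan by
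\[
t(\Sigma)=\int_{[-1,0]^{\Sigma(1)}}\chi_\Sigma(f)\,df.
\]

\begin{customthm}{B}[Theorem~\ref{thm:eq}]\label{B}
A unimodular fan $\Sigma$ is Ehrhart if and only if its star fans at rays are Ehrhart and
\[
\sum_{\rho\in\Sigma(1)}t(\Sigma^\rho)\,u_\rho=0.
\]
\end{customthm}

This amounts to one vector equation for each cone. In every dimension, the equation at the origin is independent of the others (Example~\ref{ex:indep}), and it can fail even for quasilinear fans (Example~\ref{ex:quasi}). On the other hand, the equations place no condition on the top-dimensional cones beyond balancing.

\begin{customthm}{C}[Theorem~\ref{thm:extend}]\label{C}
If $X$ is the support of a balanced fan of dimension $d$, then $X\cup Y$ is Ehrhart for some finite union $Y$ of rational cones of dimension less than $d$.
\end{customthm}

The calculation behind Theorem~\ref{B} also has a global form, for spaces glued from Ehrhart supports.

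\begin{customthm}{D}[Theorem~\ref{thm:GB}]\label{D}
If $Y$ is a compact space locally modeled on Ehrhart supports, with tangent cones $X_y$, then $\sum_{y\in Y}t(X_y)=\chi_{\mathrm{top}}(Y)$.
\end{customthm}

L\'opez de Medrano--Rinc\'on--Shaw conjectured that the Todd genus of a compact tropical manifold is its Euler characteristic, and proved this for surfaces with a Delzant face structure \cite[Conjecture 6.13 and Theorem 6.3]{LRS}. Theorem~\ref{D} gives the conjecture in all dimensions for manifolds without boundary. We do not treat manifolds with boundary.

Several earlier works are close to this one. Our basic tool is Shah's notion of a Grothendieck weight \cite{Shah}, in a constructible-function form in the spirit of Morelli \cite{Morelli}. Shah gave balancing conditions for these weights on projective simplicial fans, with coefficients obtained by inverting an auxiliary Riemann--Roch matrix. Wang \cite{Wang} gave integral conditions for strongly unimodular fans. Theorem~\ref{B} is a condition of the same kind that applies to every unimodular fan and involves no choices. Dupraz--Gross--Monin \cite{DGM} restated Ehrharticity as a system of difference equations, which is also the viewpoint of Section~\ref{sec:weights}. For Theorem~\ref{A}, we combine the Cayley trick with the determinant-reducing argument of Betke--Kneser \cite{BK}. The analogous generation statement for Minkowski weights on the permutohedral fan is due to Hampe \cite{Hampe}.

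\subsection*{Plan of the paper}
Section~\ref{sec:weights} translates Ehrharticity into membership in a group of functions on $N_\R$. Section~\ref{sec:class} finds generators of that group and proves Theorem~\ref{A}. Sections~\ref{sec:eq}, \ref{sec:extend}, and \ref{sec:GB} prove Theorems~\ref{B}, \ref{C}, and \ref{D}, respectively.

\section{Weights of piecewise-exponential functions}\label{sec:weights}

In this section, we attach to each piecewise-exponential function an integer-valued function on $N_\R$, and we show that a fan is Ehrhart exactly when its indicator function arises in this way.

\subsection{Conventions}

We use the notation of \cite{CCKR}. Fans are rational and piecewise-linear functions are integral. The ring $\PE(\Sigma)$ consists of the integer combinations of the functions $e^f$ with $f\in\PL(\Sigma)$. We write $\PL(N_\R)$ and $\PE(N_\R)$ for the unions over all complete fans. From \cite{CCKR} we use that $\chi_\Sigma$ is unique and polynomial (Proposition 3.4), that products of Ehrhart fans are Ehrhart with $\chi$ multiplicative (Proposition 5.5), and that Bergman fans are Ehrhart (Theorem 6.1).

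Let $\Delta$ be a complete unimodular fan, with toric variety $Z_\Delta$, divisors $D_\rho$, and orbit closures $V(\sigma)$. Put $D_f=\sum_\rho f(u_\rho)D_\rho$ and $y_\sigma=\prod_{\rho\in\sigma(1)}(1-e^{-\delta_\rho})$. A function $\omega$ on $\Delta(d)$ is {\bf balanced} if $\sum_{\sigma\supset\tau}\omega(\sigma)u_{\sigma(1)\setminus\tau(1)}\in\Span(\tau)$ for all $\tau\in\Delta(d-1)$. We need three standard facts; see \cite{CLS} for the first two and \cite{FS} for the third.

\begin{enumerate}
\item[(T1)] Every unimodular fan is a subfan of a complete unimodular fan. Finitely many complete fans have a common unimodular refinement carrying a strictly convex piecewise-linear function.
\item[(T2)] The ring homomorphism $\PE(\Delta)\to K(Z_\Delta)$, $e^f\mapsto[\mathcal O(D_f)]$, sends $y_\sigma$ to $[\mathcal O_{V(\sigma)}]$ and sends $e^m$ to $1$ for $m\in M$. Holomorphic Euler characteristics are unchanged by refinement, so they define an additive map $\chi\colon\PE(N_\R)\to\Z$. For convex $f$, the number $\chi(e^f)$ counts the $m\in M$ with $m\leq f$. For $\xi\in\PE(\Delta)$, Hirzebruch--Riemann--Roch reads
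\begin{equation}\label{eq:HRR}
\chi(\xi)=\deg\Big(\ch(\xi)\prod_{\rho\in\Delta(1)}\frac{D_\rho}{1-e^{-D_\rho}}\Big),\qquad\ch(e^f)=e^{D_f}.
\end{equation}
\item[(T3)] Every balanced function $\Delta(d)\to\Z$ has the form $\tau\mapsto\deg(\alpha\cdot[V(\tau)])$, where $\alpha$ is an integer combination of the classes $[V(\sigma)]$ with $\sigma\in\Delta(n-d)$.
\end{enumerate}

\subsection{Admissible functions}

For a function $\Lambda$ on the piecewise-linear functions of a unimodular fan, set $\nabla_\rho\Lambda(f)=\Lambda(f)-\Lambda(f-\delta_\rho)$. For a set $S$ of rays, put $\nabla_S=\prod_{\rho\in S}\nabla_\rho$, and put $\nabla_\sigma=\nabla_{\sigma(1)}$. If $\rho\notin\sigma(1)$, then $[\delta_\rho]^\sigma$ is the class of the corresponding Courant function on $\Sigma^\sigma$ when $\sigma+\rho\in\Sigma$, and it is zero otherwise. Iterating \eqref{eq:rec} on an Ehrhart fan therefore gives
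\begin{equation}\label{eq:iter}
\nabla_S\chi_\Sigma(f)=\begin{cases}\chi_{\Sigma^\sigma}([f]^\sigma)&\text{if }S=\sigma(1)\text{ for some }\sigma\in\Sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
A function $\Lambda\colon\PL(\Delta)\to\Z$ is {\bf admissible} if it is invariant under translation by $M$ and $\nabla_S\Lambda=0$ whenever $S$ is not the set of rays of a cone. Its {\bf weight} is $g_\Lambda(\sigma)=\nabla_\sigma\Lambda(0)$. We regard $g_\Lambda$ as a function on $N_\R$ that is constant on the relative interior of each cone.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $\Delta$ be a complete unimodular fan, and let $\Lambda$ be admissible.
\begin{enumerate}
\item If $g_\Lambda$ vanishes on all cones strictly containing $\tau$, then $\nabla_\tau\Lambda$ is the constant $g_\Lambda(\tau)$. In particular, $g_\Lambda$ determines $\Lambda$.
\item If $g_\Lambda$ vanishes on all cones of dimension greater than $d$, then it is balanced on $\Delta(d)$.
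\item A subfan $\Sigma\subseteq\Delta$ is Ehrhart if and only if $\one_{|\Sigma|}$ is the weight of an admissible function. That function is then $f\mapsto\chi_\Sigma([f|_{|\Sigma|}])$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use descending induction on $\tau$. If $\rho\notin\tau(1)$, then $\nabla_\rho\nabla_\tau\Lambda=0$ by admissibility or by induction. So $\nabla_\tau\Lambda$ is invariant under these $\delta_\rho$ and under $M$. Together they generate $\PL(\Delta)$, because $\tau$ is unimodular.

For (2), take $\tau\in\Delta(d-1)$ and $m\in M\cap\tau^\perp$, so that $m=\sum_{\rho\notin\tau(1)}m(u_\rho)\delta_\rho$. By (1), $\nabla_\rho\nabla_\tau\Lambda$ is the constant $g_\Lambda(\tau+\rho)$ if $\tau+\rho\in\Delta$, and it is zero otherwise. Hence
\[
0=\nabla_\tau\Lambda(m)-\nabla_\tau\Lambda(0)=\sum_{\tau+\rho\in\Delta(d)}m(u_\rho)\,g_\Lambda(\tau+\rho).
\]

For (3), if $\Sigma$ is Ehrhart, then \eqref{eq:iter} shows that the stated function is admissible with weight $\one_{|\Sigma|}$. Conversely, suppose $g_\Lambda=\one_{|\Sigma|}$. By (1), $\nabla_\sigma\Lambda=0$ for $\sigma\in\Delta\setminus\Sigma$. So for $\sigma\in\Sigma$, the function $\nabla_\sigma\Lambda$ is invariant under $M$ and under every $\delta_\rho$ with $\rho\notin\sigma(1)$ and $\sigma+\rho\notin\Sigma$. These elements generate the kernel of the surjection $\PL(\Delta)\to\uPL(\Sigma^\sigma)$. Thus $\nabla_\sigma\Lambda$ descends to a function on $\uPL(\Sigma^\sigma)$ with value $1$ at $0$. These functions satisfy \eqref{eq:rec}, so every $\Sigma^\sigma$ is Ehrhart by descending induction on $\sigma$.
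\end{proof}

\subsection{The group of weights}

For $\xi\in\PE(\Delta)$, the function $f\mapsto\chi(\xi e^f)$ is admissible, since $\prod_{\rho\in S}(1-e^{-\delta_\rho})=0$ when $S$ does not span a cone. Denote its weight by $g_\xi$, so that $g_\xi(\sigma)=\chi(\xi y_\sigma)$. For $f\in\PL(N_\R)$ and $v\in N_\R$, define $f_v\in\PL(N_\R)$ by
\[
f_v(x)=\lim_{\epsilon\to0^+}\frac{f(v+\epsilon x)-f(v)}{\epsilon}.
\]

\begin{lemma}\label{lem:local}
We have $g_{e^f}(v)=\chi(e^{f_v})$. In particular, the function $g_\xi$ on $N_\R$ does not depend on $\Delta$.
\end{lemma}

\begin{proof}
Let $v$ lie in the relative interior of $\sigma\in\Delta$. Then $\chi(e^fy_\sigma)$ is the Euler characteristic of the line bundle $[f]^\sigma$ on $V(\sigma)$. Up to a linear function, $f_v$ is the pullback of $[f]^\sigma$ along $N\to N^\sigma$. Split this projection and apply the K\"unneth formula. The other factor contributes $\chi(\mathcal O)=1$.
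\end{proof}

Let $\W=\{g_\xi\mid\xi\in\PE(N_\R)\}$, an additive group of functions on $N_\R$. Write $\xi\equiv\xi'$ if $\chi(\xi\eta)=\chi(\xi'\eta)$ for all $\eta\in\PE(N_\R)$. This relation respects sums and products. By Lemma~\ref{lem:adm}(1), it is equivalent to $g_\xi=g_{\xi'}$.

\begin{proposition}\label{prop:lift}
Let $\Delta'$ refine $\Delta$, both complete and unimodular.
\begin{enumerate}
\item Every balanced function $\Delta(d)\to\Z$ is the restriction of some $g_\xi$ that vanishes on cones of larger dimension, with $\xi$ an integer combination of the $y_\sigma$ for $\sigma\in\Delta(n-d)$.
\item Let $\Lambda$ be admissible on $\Delta'$. Suppose $g_\Lambda$ is constant on the relative interiors of the cones of $\Delta$ and vanishes on those of dimension greater than $d$. Then $g_\Lambda=g_\xi$ for an integer combination $\xi$ of the $y_\sigma$ with $\sigma\in\Delta$ and $\dim\sigma\geq n-d$.
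\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:HRR}, $\chi(y_\sigma y_\tau)$ is zero if $\dim\sigma+\dim\tau>n$, and it is $\deg([V(\sigma)][V(\tau)])$ if $\dim\sigma+\dim\tau=n$. So (1) follows from (T3).

For (2), use induction on $d$; the case $d=-1$ is trivial. By Lemma~\ref{lem:adm}(2), $g_\Lambda$ is balanced on $\Delta'(d)$. Given $\tau\in\Delta(d-1)$, choose $\tau'\in\Delta'(d-1)$ inside $\tau$. Each $d$-cone of $\Delta$ containing $\tau$ contains exactly one $d$-cone of $\Delta'$ containing $\tau'$, and the two have the same primitive normal vector modulo $\Span(\tau)$. All other $d$-cones containing $\tau'$ have weight zero. Hence $g_\Lambda$ is balanced on $\Delta(d)$. Choose $\xi_1$ for this balanced function by (1), and apply the induction hypothesis to $f\mapsto\Lambda(f)-\chi(\xi_1e^f)$.
\end{proof}

\begin{corollary}\label{cor:W}
A unimodular fan $\Sigma$ with support $X$ is Ehrhart if and only if $\one_X\in\W$. If $\one_X=g_\xi$, then $\chi_\Sigma([f|_X])=\chi(\xi e^f)$ for all $f\in\PL(N_\R)$ with $f|_X\in\PL(\Sigma)$.
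\end{corollary}

\begin{proof}
Choose a complete unimodular $\Delta\supseteq\Sigma$. If $\Sigma$ is Ehrhart, then $\one_X\in\W$ by Lemma~\ref{lem:adm}(3) and Proposition~\ref{prop:lift}(2). Conversely, if $\one_X=g_\xi$, then Proposition~\ref{prop:lift}(2) provides $\xi'\in\PE(\Delta)$ with $\xi'\equiv\xi$. Lemma~\ref{lem:adm}(3) now shows that $\Sigma$ is Ehrhart and gives the formula for $f\in\PL(\Delta)$. Applied to refinements of $\Delta$, the same lemma shows that $\chi(\xi e^f)$ depends only on $f|_X$. This gives the formula in general.
\end{proof}

\section{Ehrhart fans are signed sums of Bergman fans}\label{sec:class}

We now find generators for $\W$ that respect dimension. Let $\W_d\subseteq\W$ consist of the functions that vanish outside a finite union of cones of dimension at most $d$.

\begin{theorem}\label{thm:gen}
For $0\leq d<n$, the group $\W_d$ is generated by the indicator functions of the $d$-dimensional hyperplane products.
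\end{theorem}

We first set up notation and state two lemmas, whose proofs come at the end of the section. Fix $c\geq1$. A {\bf configuration} is a tuple $A=(A_1,\dots,A_c)$ of nonempty finite subsets of $M$. We identify it with the subset $\bigsqcup_iA_i\times\{e_i\}$ of $M\oplus\Z^c$. Put
\[
h_{A_i}=\max_{m\in A_i}m,\qquad\Pi(A)=\prod_{i=1}^c\big(1-e^{-h_{A_i}}\big)\in\PE(N_\R).
\]
Let $L(A)$ be the set of points of $N_\R$ at which each of the $c$ maxima is attained at least twice.

Call $A$ {\bf unimodular} if it is part of a basis of $M\oplus\Z^c$. Equivalently, after choosing a base point $m_i\in A_i$ for each $i$, the differences $m-m_i$ with $m\in A_i\setminus\{m_i\}$ together form part of a basis of $M$. In that case $L(A)$ is empty if some $A_i$ is a singleton, and otherwise it is a hyperplane product of dimension $n-c$. Every hyperplane product of that dimension arises in this way.

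\begin{lemma}\label{lem:unim}
If $A$ is unimodular, then $g_{\Pi(A)}=\one_{L(A)}$.
\end{lemma}

\begin{lemma}\label{lem:reduce}
For every configuration $A$, the function $\Pi(A)$ is an integer combination of functions $\Pi(B)$ with $B=(B_1,\dots,B_c)$ unimodular.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Put $c=n-d$. The proposed generators lie in $\W_d$ by Lemma~\ref{lem:unim}. Let $I\subseteq\PE(N_\R)$ be the ideal of functions vanishing at the origin; it is spanned additively by the functions $1-e^f$. By Proposition~\ref{prop:lift}(2), every element of $\W_d$ equals $g_\xi$ for some $\xi\in I^c$.

Given $f\in\PL(N_\R)$, use (T1) to choose a convex $h$ for which $h'=h-f$ is also convex. By \eqref{eq:HRR}, we have $(1-e^{-h})^{n+1}\equiv0$, and therefore
\[
e^f=e^{-h'}e^h\equiv e^{-h'}\sum_{j=0}^n(1-e^{-h})^j.
\]
The right side is an integer combination of the functions $e^{-(h'+jh)}$ whose coefficients sum to $1$. A convex piecewise-linear function is the maximum of a finite subset of $M$. So, modulo $\equiv$, the group $I$ is spanned by the functions $1-e^{-h_{A_1}}$, and $I^c$ is spanned by the functions $\Pi(A)$. Lemmas~\ref{lem:reduce} and \ref{lem:unim} finish the proof.
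\end{proof}

\begin{theorem}\label{thm:main}
The three conditions of Theorem~\ref{A} are equivalent. Whenever $\one_X=\sum_ja_j\one_{X_j}$ with $a_j\in\Z$ and each $X_j$ Ehrhart, we have $\chi_X([f|_X])=\sum_ja_j\chi_{X_j}([f|_{X_j}])$ for all $f\in\PL(N_\R)$.
\end{theorem}

\begin{proof}
If $\Sigma$ is Ehrhart, then $\one_X\in\W_d$ by Corollary~\ref{cor:W}. For $d<n$, Theorem~\ref{thm:gen} gives (3). For $d=n$, a balanced function on the maximal cones of a complete fan is constant, so $X=N_\R$ is itself a hyperplane product.

Next, $H_k$ is a Bergman support for the uniform matroid $U_{k,k+1}$, and $\R$ is one for $U_{2,2}$. A product of Bergman supports is a Bergman support for the parallel connection of the matroids \cite[Proposition 3.7]{LRS}. Thus (3) implies (2).

Finally, suppose $\one_X=\sum_ja_j\one_{X_j}$ with each $X_j$ Ehrhart, as is the case in (2). Write $\one_{X_j}=g_{\xi_j}$. Then $\one_X=g_\xi$ for $\xi=\sum_ja_j\xi_j$, and Corollary~\ref{cor:W} gives both (1) and the formula.
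\end{proof}

Combining Theorem~\ref{thm:gen} with Proposition~\ref{prop:lift}(1) gives a consequence that does not mention Ehrhart fans.

\begin{corollary}
Every $d$-dimensional tropical fan cycle in $N_\R$ with integer weights is an integer combination of $d$-dimensional hyperplane products.
\end{corollary}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:unim}]
Fix $v\in N_\R$. Let $B_i\subseteq A_i$ consist of the elements that are maximal at $v$, and put $k_i=|B_i|-1$. Then $(h_{A_i})_v=h_{B_i}$. For integers $s_i\geq0$, the polytope $\sum_is_i\,\mathrm{conv}(B_i)$ is lattice equivalent to a product of dilated standard simplices. Hence
\[
\chi\big(e^{\sum_is_ih_{B_i}}\big)=\prod_i\binom{s_i+k_i}{k_i}.
\]
Both sides are polynomials, so this holds for all integers $s_i$. At $s_i=-1$, the $i$th factor is $1$ if $k_i=0$ and $0$ otherwise. Expanding $\Pi(A)$ and applying Lemma~\ref{lem:local} gives $g_{\Pi(A)}(v)=\prod_i\big(1-\binom{k_i-1}{k_i}\big)$. This is $1$ if every $k_i\geq1$, and it is $0$ otherwise.
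\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We begin with an identity. Suppose $\sum_{a\in A}\lambda_aa=0$ is a nontrivial linear relation in $M_\R\oplus\R^c$, and let $Z=\{a\mid\lambda_a>0\}$. We claim that
\begin{equation}\label{eq:circuit}
\sum_{S\subseteq Z}(-1)^{|S|}\,\Pi(A\setminus S)=0.
\end{equation}
The coefficients $\lambda_a$ sum to zero over each $A_i$. So $Z$ is nonempty, and every $A_i$ meeting $Z$ has an element with negative coefficient. In particular, each $A\setminus S$ is a configuration.

Fix $v\in N_\R$. There exist $i$ and $a,b\in A_i$ with $\lambda_a>0>\lambda_b$ and $a(v)\leq b(v)$. Otherwise each $A_i$ meeting $Z$ would contribute a positive amount to the vanishing sum $\sum_a\lambda_aa(v)$, and the other $A_i$ would contribute nothing. Since $b$ is never removed, adding $a$ to $S$ changes none of the $c$ maxima at $v$. The terms of \eqref{eq:circuit} therefore cancel in pairs at $v$, which proves the claim.

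We now use induction on $|A|$. If $A$ is linearly dependent, then \eqref{eq:circuit} expresses $\Pi(A)$ through smaller configurations. For independent $A$, use a second induction on the index $\iota(A)$ of $\Z A$ in its saturation. If $\iota(A)=1$, then $A$ is unimodular.

Otherwise there is a lattice point $\sum_a\alpha_aa$ with $0\leq\alpha_a<1$, not all zero. Each $s_i=\sum_{a\in A_i}\alpha_a$ is an integer. If $s_i>0$, then $A_i$ has more than $s_i$ nonzero coefficients. Fix $i_0$ with $s_{i_0}>0$. Subtract $1$ from $s_{i_0}-1$ of the nonzero coefficients in $A_{i_0}$, and from $s_i$ of the nonzero coefficients in each other $A_i$. The result is a point
\[
z=\sum_{a\in A}\lambda_aa\in M\times\{e_{i_0}\}\qquad\text{with all }|\lambda_a|<1.
\]
By independence, $z\notin A$. Let $A'=A\cup\{z\}$.

Apply \eqref{eq:circuit} to $A'$ twice, once for the relation $z-\sum\lambda_aa=0$ and once for its negative, and subtract. The terms $\Pi(A')$ cancel. The term $S=\{z\}$ occurs only in the first identity, and it is $-\Pi(A)$. Every other term involves either a configuration with fewer than $|A|$ elements, or a configuration $A'\setminus\{a\}$ with $a\in A$ and $\lambda_a\neq0$. The latter is independent, has $|A|$ elements, and has index $|\lambda_a|\,\iota(A)<\iota(A)$. This completes the induction.
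\end{proof}

\section{Equations for Ehrharticity}\label{sec:eq}

In this section, we prove Theorem~\ref{B}, explain how to compute Todd numbers, and give two examples.

\subsection{The criterion}

We isolate the main calculation, because it is used again in Section~\ref{sec:GB}. For a finite set $V$ and $v\in V$, let $\nabla_v$ be the backward difference in the coordinate $v$ on $\R^V$.

\begin{lemma}\label{lem:int}
Let $p_v$, for $v\in V$, be polynomials on $\R^V$ that are integer-valued on $\Z^V$ and satisfy $\nabla_wp_v=\nabla_vp_w$. There is a unique function $\Phi\colon\Z^V\to\Z$ with $\Phi(0)=1$ and $\nabla_v\Phi=p_v$ for all $v$. If every $p_v$ is invariant under translation by $a\in\Z^V$, then for all $f\in\Z^V$,
\[
\Phi(f+a)-\Phi(f)=\sum_{v\in V}a(v)\int_{[-1,0]^{V\setminus\{v\}}}p_v\big|_{f(v)=0}.
\]
\end{lemma}

\begin{proof}
The compatibility condition says that summing the $p_v$ along a lattice path gives a result depending only on the endpoints. This defines $\Phi$. Summing one coordinate at a time shows that $\Phi$ is a polynomial.

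All differences of $\Phi(f+a)-\Phi(f)$ vanish, so it is a constant $\lambda$. Then $\Phi(f+ka)=\Phi(f)+k\lambda$ for all integers $k$, and hence as polynomials in $f$ and $k$. Differentiating in $k$ gives $\sum_va(v)\,\partial_v\Phi=\lambda$. Now integrate over $[-1,0]^V$, and note that integrating $\partial_v\Phi$ in the coordinate $v$ gives $p_v|_{f(v)=0}$.
\end{proof}

\begin{theorem}\label{thm:eq}
Let $\Sigma$ be a unimodular fan whose star fans at rays are Ehrhart. Then $\Sigma$ is Ehrhart if and only if $\sum_{\rho}t(\Sigma^\rho)u_\rho=0$.
\end{theorem}

\begin{proof}
Take $V=\Sigma(1)$ and $p_\rho(f)=\chi_{\Sigma^\rho}([f]^\rho)$. For $\rho\neq\rho'$, both $\nabla_{\rho'}p_\rho$ and $\nabla_\rho p_{\rho'}$ equal $\chi_{\Sigma^\sigma}([f]^\sigma)$ if $\sigma=\rho+\rho'$ is a cone of $\Sigma$, and both vanish otherwise. Lemma~\ref{lem:int} thus provides $\Phi$, and $\Sigma$ is Ehrhart exactly when $\Phi$ is invariant under $M$.

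Each $p_\rho$ is invariant under $M$. When $f(u_\rho)=0$, the values of $f^\rho$ on the ray generators of $\Sigma^\rho$ are the values of $f$ on the ray generators adjacent to $\rho$. The lemma therefore gives $\Phi(f+m)-\Phi(f)=\sum_\rho m(u_\rho)\,t(\Sigma^\rho)$ for every $m\in M$.
\end{proof}

\subsection{Computing Todd numbers}

Let $\Sigma$ be Ehrhart. By Theorem~\ref{thm:eq} applied to the star fans, the function $\sigma\mapsto t(\Sigma^\sigma)$ is balanced on each $\Sigma(k)$. Call this rational Minkowski weight $\Td_k$. For a class $\alpha$ in the rational Chow ring of $\Sigma$, write $\langle\alpha,\Td_k\rangle$ for the pairing of $\Td_k$ with the degree-$k$ part of $\alpha$.

\begin{proposition}\label{prop:todd}
Let $\Sigma$ be Ehrhart with support $X$, and let $\one_X=g_\xi$. Then $t(\Sigma)=\deg\ch(\xi)$ and
\[
\chi_\Sigma([f])=\sum_{k\geq0}\Big\langle e^{D_f}\prod_{\rho\in\Sigma(1)}\frac{D_\rho}{1-e^{-D_\rho}},\ \Td_k\Big\rangle.
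\]
In particular, $t(\Sigma)=t(X)$ depends only on $X$, and it is additive in $\one_X$.
\end{proposition}

\begin{proof}
Suppose $\xi\in\PE(\Delta)$ and $\sigma\in\Delta$. Apply \eqref{eq:HRR} to $\chi(\xi e^fy_\sigma)$, set $f(u_\rho)=0$ for $\rho\in\sigma(1)$, and average the other coordinates over $[-1,0]$. Since $\int_{-1}^0e^{sD}ds=(1-e^{-D})/D$, the result is $\deg(\ch(\xi)[V(\sigma)])$.

Taking $\sigma=\{0\}$ on a common refinement shows that $\deg\ch(\xi)$ depends only on $g_\xi$. By Proposition~\ref{prop:lift}(2), we may therefore assume $\Sigma\subseteq\Delta$. By Corollary~\ref{cor:W} and \eqref{eq:iter}, the average above is $t(\Sigma^\sigma)$ for $\sigma\in\Sigma$ and $0$ for $\sigma\notin\Sigma$. So the functional $\alpha\mapsto\deg(\ch(\xi)\alpha)$ factors through the Chow ring of $\Sigma$, where it is $\sum_k\langle\,\cdot\,,\Td_k\rangle$. The formula for $\chi_\Sigma$ now follows from \eqref{eq:HRR}.
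\end{proof}

The top-degree part of this formula is the volume polynomial of \cite{CCKR}; compare also \cite{DGM}. At $f=0$, it expresses $t(\Sigma)$ through the Todd numbers of the proper star fans. Theorem~\ref{thm:eq} is thus a finite test, carried out downward from the maximal cones, where $t=1$.

For pure fans of dimensions one and two, integrating the polynomials in \cite[Propositions 3.5 and 3.7]{CCKR} gives
\[
t=1-\frac{|\Sigma(1)|}{2}\qquad\text{and}\qquad t=1-\frac{|\Sigma(1)|}{2}+\frac{|\Sigma(2)|}{4}+\frac1{12}\sum_\rho a_\rho,
\]
respectively, where $a_\rho u_\rho$ is the sum of the ray generators adjacent to $\rho$. The second formula makes the criterion explicit in dimension three. The first gives $t(\R)=0$. Since $t$ is multiplicative on products, it follows that $t(X)=0$ whenever $X$ is invariant under translation along a rational line.

\begin{remark}
The products in Theorem~\ref{A}(3) cannot be avoided. Computing $\deg(1-e^{-D})$ for a hyperplane $D\subset\mathbb P^k$ gives $t(H_k)=(-1)^{k-1}/k!$. So every hyperplane product of dimension at most two with at most one nonlinear factor has Todd number in $\frac16\Z$, whereas $t(H_2\times H_2)=\frac14$.
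\end{remark}

\subsection{Examples}

The first example shows that the equation at the origin is needed in every dimension $d\geq2$. For $d=1$, a single ray shows this.

\begin{example}\label{ex:indep}
In $M_\R=\R^{d+1}$, let $Q=\mathrm{conv}(e_1,\dots,e_d,-e_1-\dots-e_d)$ and $P=\mathrm{conv}(Q,e_{d+1})$. Let $h$ be the support function of $P$, let $X$ be the locus where $h$ is not locally linear, and let $P^v$ be the face of $P$ in direction $v$. Lemma~\ref{lem:local} and Ehrhart reciprocity give
\[
g_{1-e^{-h}}(v)=1-(-1)^{\dim P^v}\,|\mathrm{relint}(P^v)\cap M|.
\]
The only positive-dimensional face of $P$ with a lattice point in its relative interior is $Q$. So $g_{1-e^{-h}}-\one_X$ is, up to sign, the indicator function of one open ray. This is not balanced, so $\one_X\notin\W$ and $X$ is not Ehrhart.

However, the support of each star fan at a ray is the corresponding locus for a proper face of $P$. That face is either a unimodular simplex, which gives a hyperplane product, or $Q$. For $Q$, the same computation shows that the indicator function differs from a weight by a multiple of $\one_{\{0\}}\in\W$. Hence all star fans at rays are Ehrhart.
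\end{example}

Bergman fans belong to the larger class of quasilinear fans \cite{Schock}, which are built from complete fans by tropical modifications along quasilinear divisors. The next example shows that quasilinear fans need not be Ehrhart. It uses one of Vigeland's lines, whose failure of adjunction is discussed in \cite{BS}.

\begin{example}\label{ex:quasi}
Let $u_0,\dots,u_3$ be the ray generators of $H_3$. Subdivide $H_3$ along
\[
w_1=u_0+u_1,\qquad w_2=2u_0+3u_2,\qquad w_3=2u_1+3u_3.
\]
Let $\varphi$ be linear on the resulting cones, with values $3,0,0,0$ at $u_0,\dots,u_3$ and $2,0,-6$ at $w_1,w_2,w_3$. Its divisor consists of the rays through the $w_j$, each with weight one. This is a copy of $H_2$, since $\sum w_j=0$ and $w_1,w_2$ span a saturated sublattice. So the modification $X\subset\R^4$ of $H_3$ along $\varphi$ is quasilinear.

Any unimodular fan on $X$ has eight trivalent rays, generated by $(u_i,\varphi(u_i))$, $(w_j,\varphi(w_j))$, and $(0,-1)$. These have $t=-\frac12$. All other rays are bivalent and have $t=0$. The last coordinates of the eight generators sum to $-2$, so $X$ is not Ehrhart by Theorem~\ref{thm:eq}.
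\end{example}

\section{Balanced fans extend to Ehrhart fans}\label{sec:extend}

By Lemma~\ref{lem:adm}, the top-dimensional cones of an Ehrhart fan form a balanced fan. We now prove that every balanced fan arises in this way, up to subdivision.

\begin{theorem}\label{thm:extend}
Let $X$ be the support of a pure $d$-dimensional fan that is balanced with all weights equal to one. There is a finite union $Y$ of rational cones of dimension less than $d$ such that $X\cup Y$ is Ehrhart.
\end{theorem}

\begin{proof}
If $d=0$ or $d=n$, then $X$ is already Ehrhart, so assume $0<d<n$. For $k=d-1,\dots,0$, we construct a set $X_k=X\cup Y_k$, with $Y_k$ as in the statement, and a function $g_k\in\W$ such that the error $g_k-\one_{X_k}$ is supported in dimension at most $k$. This suffices: for $k=0$ the error is a multiple of $\one_{\{0\}}\in\W$, so Corollary~\ref{cor:W} applies.

For $k=d-1$, take $X_k=X$ and use Proposition~\ref{prop:lift}(1). Now suppose $X_k$ and $g_k$ are given, with $k\geq1$. We work modulo functions supported in dimension less than $k$. The error is then a sum of terms $\pm\one_\sigma$, with repetitions allowed, where $\sigma$ is a unimodular $k$-cone. Subtracting $\one_{\Span(\sigma)}\in\W$ from $g_k$ replaces a term $+\one_\sigma$ by $2^k-1$ negative terms, one for each other orthant. So we may assume that the error is $-\sum_j\one_{\sigma_j}$.

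Treat the $\sigma_j$ in turn. Extend the generators $u_1,\dots,u_k$ of $\sigma_j$ to a basis $u_1,\dots,u_n$ of $N$, and put $u_0=-\sum_{i\geq1}u_i$. Let $B_j$ be the union of the cones spanned by the $k$-element subsets of $\{u_0,\dots,u_n\}$. It is a Bergman support for $U_{k+1,n+1}$, so $\one_{B_j}\in\W$.

We can arrange that $u_0,u_{k+1},\dots,u_n$ avoid any given finite union of proper subspaces. Indeed, consider the subgroup of $\mathrm{SL}(N_\R)$ fixing $u_1,\dots,u_k$. It is a connected algebraic group whose integer points are Zariski dense. Since $n-k\geq2$, it acts transitively on $N_\R\setminus\Span(\sigma_j)$. So a suitable integer point moves all of these vectors off the given subspaces. We take the subspaces to be the spans of the cones of $X_k$ and of $B_1,\dots,B_{j-1}$.

Adding $\one_{B_j}$ to $g_k$ replaces the term $-\one_{\sigma_j}$ by the sum of the indicator functions of the other $k$-cones of $B_j$. Each of these new cones contains one of $u_0,u_{k+1},\dots,u_n$. Hence the new cones meet $X_k$, and each other, in dimension less than $k$. Let $X_{k-1}$ be the union of $X_k$ and all the new cones, and put $g_{k-1}=g_k+\sum_j\one_{B_j}$.
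\end{proof}

\section{Todd numbers add up to the Euler characteristic}\label{sec:GB}

In this last section, we glue Ehrhart supports together. An {\bf Ehrhart space} is a Hausdorff space $Y$ with an atlas of charts onto open subsets of Ehrhart supports, such that the transition maps are locally restrictions of affine maps with integral linear part.

Each $y\in Y$ has a tangent cone $X_y$. In a chart it has the form $\Span(\sigma)\times|\Sigma^\sigma|$, so it is Ehrhart. The cone $X_y$, together with the group of integral linear functions on it, is independent of the chart. These data determine $\chi_{X_y}$ and $t(X_y)$.

\begin{theorem}\label{thm:GB}
If $Y$ is a compact Ehrhart space, then $t(X_y)=0$ for all but finitely many $y$, and $\sum_yt(X_y)=\chi_{\mathrm{top}}(Y)$.
\end{theorem}

\begin{proof}
We first decompose $Y$ into polytopes, then pass to a unimodular triangulation, and finally apply Lemma~\ref{lem:int}.

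\emph{Step 1.} Using the supremum norm, choose finitely many charts onto sets $\{x\in X_y\mid\|x\|<3\epsilon\}$, with $\epsilon$ depending on the chart, whose subsets $\{\|x\|<\epsilon/2\}$ cover $Y$. In each chart, form the functions $b=\max(0,2\epsilon-\|x\|)$ and $\max(-b,\min(x_i,b))$, and extend them by zero. They are piecewise affine with integer slopes. On $\{b>\epsilon\}=\{\|x\|<\epsilon\}$, they include the coordinates $x_i$. Together they therefore embed $Y$ in some $\R^K$.

The space $Y$ is a finite union of polytopes with rational slopes, each lying in one of the sets $\{\|x\|\leq\epsilon/2\}$, on which this embedding is affine and identifies tangent lattices. Cut $\R^K$ by finitely many hyperplanes of rational slope so that the image of each polytope is a union of cells. This gives $Y$ the structure of a polytopal complex. The tangent cone is constant along the relative interior of a cell $C$; call it $X_C$. If $\dim C>0$, then $X_C$ is invariant along a rational line, so $t(X_C)=0$.

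\emph{Step 2.} The placements of the vertices in $\R^K$ that keep each edge parallel to its original direction form a rational linear subspace. Choose a rational placement close to the given one. Faces have connected graphs, so the vertices of each face remain in a parallel affine subspace. The remaining conditions are strict inequalities, so each cell is replaced by a polytope with the same normal fan.

After scaling, we obtain an abstract complex of lattice polytopes, homeomorphic to $Y$, with the same tangent cones $X_C$. By the theorem of Knudsen--Mumford--Waterman \cite[Chapter III]{KKMS}, some dilation of it has a triangulation into unimodular simplices. Let $V$ be the vertex set of this triangulation. The simplices at $v\in V$ define a unimodular fan $\Sigma_v$ whose support is one of the $X_C$. The new vertices have Todd number zero, so $\sum_yt(X_y)=\sum_{v\in V}t(\Sigma_v)$.

\emph{Step 3.} For $f\in\Z^V$, let $F$ be the function that interpolates $f$ affinely on simplices. Let $p_v(f)$ be the value of $\chi_{\Sigma_v}$ on the germ of $F-f(v)$ at $v$. If $v\neq w$ are not adjacent, then $\nabla_wp_v=0$. If they are adjacent, then \eqref{eq:rec} shows that $\nabla_wp_v(f)$ is the Ehrhart polynomial of the fan transverse to the edge $vw$, evaluated on the class of $F$ modulo integral affine functions along the open edge. This description is symmetric in $v$ and $w$. So Lemma~\ref{lem:int} provides a function $\Phi$.

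Every $p_v$ is invariant under adding $a=(1,\dots,1)$. The lemma therefore gives
\[
\Phi(0)-\Phi(-a)=\sum_{v\in V}t(\Sigma_v).
\]
On the other hand, $\Phi(-a)$ is the value at $0$ of $\prod_v(1-\nabla_v)\Phi$, so
\[
\Phi(0)-\Phi(-a)=\sum_{\emptyset\neq S\subseteq V}(-1)^{|S|-1}\nabla_S\Phi(0).
\]
By \eqref{eq:iter}, $\nabla_S\Phi(0)$ is $1$ if $S$ is a simplex and $0$ otherwise. The right side is thus $\chi_{\mathrm{top}}(Y)$.
\end{proof}

A tropical manifold without boundary is an Ehrhart space modeled on Bergman fans. If it is compact of dimension $d$, its {\bf Todd genus} is the degree of the Todd polynomial $\td_d(c_1,\dots,c_d)$. Here $c_i$ is the Chern--Schwartz--MacPherson cycle $\mathrm{csm}_{d-i}$ of \cite{LRS}, and products are tropical intersection products \cite{FR}.

\begin{corollary}\label{cor:LRS}
The Todd genus of a compact tropical manifold without boundary equals its topological Euler characteristic.
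\end{corollary}

\begin{proof}
Intersection products are local. By Theorem~\ref{thm:GB}, it suffices to show that $\td_d(c_1,\dots,c_d)$ has degree $t(\Sigma_\M)$ on the Bergman fan of a loopless matroid $\M$ of rank $d+1$ on $n+1$ elements.

Let $\mathcal S$ and $\mathcal Q$ be the tautological $K$-classes of $\M$ on the permutohedral variety; their sum is trivial. By \cite[Theorem C]{BEST}, $c_{n-d}(\mathcal Q)$ is the class of $\Sigma_\M$, and $c_i(\mathcal S)\,c_{n-d}(\mathcal Q)=\mathrm{csm}_{d-i}(\M)$. The class $\xi=\sum_i(-1)^i\bigwedge^i\mathcal Q^\vee$ has weight $\one_{|\Sigma_\M|}$; this is the case $u=0$, $v=-1$ of the formula for $\lambda_u(\mathcal S^\vee)\lambda_v(\mathcal Q^\vee)$ in \cite[Section 9]{Wang}.

At each torus-fixed point, the equivariant class of $\mathcal Q$ is a sum of $n-d$ characters. Localization therefore gives
\[
\ch(\xi)=c_{n-d}(\mathcal Q)\,\td(\mathcal Q)^{-1}=c_{n-d}(\mathcal Q)\,\td(\mathcal S).
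\]
By Proposition~\ref{prop:todd}, $t(\Sigma_\M)$ is the degree of $\td_d(\mathcal S)$ on $\Sigma_\M$. Finally, each $c_i(\mathcal S)$ is a polynomial in piecewise-linear functions, and the intersection product on $\Sigma_\M$ commutes with intersecting by such functions \cite[Theorem 4.5]{FR}. So this degree is the degree of $\td_d(c_1,\dots,c_d)$.
\end{proof}

\begin{remark}
For integral affine manifolds, Theorem~\ref{thm:GB} recovers the vanishing of the Euler characteristic, a consequence of a theorem of Sullivan \cite{Sullivan}. A two-dimensional formula of the same shape, for triangulated tropical surfaces, is due to Cartwright \cite{Cartwright}.
\end{remark}

\end{document}
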